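\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Clos}{Clos}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
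\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Pointwise uniqueness of symplectic actions]{Pointwise Uniqueness of Finite Symplectic Actions on the $K3$ Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hashimoto proved that, apart from five groups, a finite symplectic group $G$ acts on the $K3$ lattice in only one way up to isometry and up to an automorphism of $G$. We show that the automorphism is not needed for $68$ of the $79$ groups, and that each of the other eleven has exactly two or three actions. We also prove a uniqueness theorem with no exceptional group. The numbers of fixed points of the quaternion subgroups determine the action on the Mukai lattice, and they determine the surface with its action up to deformation and Galois conjugation.
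\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $G\neq 1$ be a finite group. A \emph{$G$-$K3$ surface} is a complex $K3$ surface $X$ with a faithful action of $G$ which is symplectic, that is, trivial on $H^{2,0}(X)$. There are $79$ groups for which one exists \cite{mukai,xiao}, and we name them as in \cite{xiao,hashimoto}. The lattice $H^2(X,\Z)$ is then a $G$-lattice. We call two $G$-lattices \emph{isomorphic} if there is an isometry $\alpha$ between them with $\alpha\circ g=g\circ\alpha$ for every $g\in G$. The following is known.

\begin{thm}\label{thm:known}
Let $X_1,X_2$ be $G$-$K3$ surfaces.
\begin{enumerate}
\item {\rm(Nikulin \cite{nikulinfin})} If $G$ is abelian, the $G$-lattices $H^2(X_i,\Z)$ are isomorphic.
\item {\rm(Hashimoto \cite{hashimoto})} If $G\neq Q_8,T_{24},\Sy_5,L_2(7),\Al_6$, they become isomorphic after the action on $X_2$ is composed with a suitable automorphism of $G$.
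\end{enumerate}
\end{thm}

The conclusion of (2) is weaker than that of (1): it compares two subgroups of the orthogonal group, and not two representations of $G$. In this paper we decide exactly when the stronger conclusion holds. We also obtain a form of uniqueness which is valid for every group.

\begin{mainthm}
Let $G$ be one of the $79$ groups.
\begin{enumerate}
\item The number $m(G)$ of isomorphism classes of $G$-lattices $H^2(X,\Z)$, where $X$ is a $G$-$K3$ surface, is
\[
m(G)=\begin{cases}
3&\text{if } G=\Al_6,\ 2^4C_5,\ 2^4D_{10},\ M_{20},\\
2&\text{if } G=Q_8,\ Q_{16},\ T_{24},\ \Sy_5,\ L_2(7),\ 2^4C_6,\ H_{192},\\
1&\text{for the other $68$ groups.}
\end{cases}
\]
\item For any two $G$-$K3$ surfaces $X_1,X_2$, the following are equivalent.
\begin{enumerate}
\item Every subgroup $Q\cong Q_8$ of $G$ has as many fixed points on $X_1$ as on $X_2$.
\item The coinvariant lattices $H^2(X_i,\Z)_G$ are isomorphic $G$-lattices.
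\item The Mukai lattices $H^*(X_i,\Z)$ are isomorphic $G$-lattices.
\item The $\Z[G]$-modules $H^2(X_i,\Z)$ are isomorphic.
\item There are a projective $G$-$K3$ surface $Y$ and $\tau\in\Aut(\C)$ such that $Y$ is $G$-deformable to $X_1$ and its conjugate $Y^\tau$ is $G$-deformable to $X_2$.
\end{enumerate}
These conditions hold automatically if $G\neq Q_8,Q_{16},T_{24}$.
\end{enumerate}
\end{mainthm}

Here two $G$-$K3$ surfaces are \emph{$G$-deformable} if they are joined by a finite chain of families of $G$-$K3$ surfaces over connected bases, all identifications of fibers being $G$-equivariant.

\begin{cor}\label{cor:intro}
The $G$-$K3$ surfaces form exactly $m(G)$ deformation classes. Altogether there are $94$ classes.
\end{cor}

In particular, the statements on deformations in \cite[Corollary 0.2 and Theorem 9.1]{hashimoto} have to be read modulo automorphisms of $G$. With the actions of $G$ held fixed, six more groups are exceptional, and $\Al_6$ has three classes instead of two.

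We comment on related work. Brandhorst and Hashimoto \cite{bh} classified the non-symplectic extensions of the maximal symplectic groups, after special cases had been treated in \cite{kondomax,koz} and elsewhere. Brandhorst and Hofmann \cite{bho} extended the classification up to deformation to finite groups which need not be symplectic. These classifications, like that of \cite{hashimoto}, concern subgroups up to conjugacy. Our starting point is the classification in \cite{hashimoto}, which is computer-assisted. The further arguments given here are done by hand. They use Mukai's projective models \cite{mukai} together with their real structures, and the description of coinvariant lattices in a Niemeier lattice due to Kond\=o and Mukai \cite{kondo}. Condition (e) rests on Rizov's theorem of complex multiplication \cite{rizov}. It is modeled on the result of Sch\"utt \cite{schuett} and Shimada \cite{shimada} that the transcendental lattices of the conjugates of a singular $K3$ surface fill up a genus.

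The paper is organized as follows. Sections \ref{s:basic} and \ref{s:symp} collect the facts we need and reduce the problem to finding the automorphisms of $G$ which are induced by isometries. Sections \ref{s:quartic}--\ref{s:rest} construct such isometries, and Section \ref{s:obstruction} treats the cases where they do not exist. Main Theorem is proved in Section \ref{s:unique}. Applications are given in Section \ref{s:appl}, and the tables in Section \ref{s:tables} locate each group in the text.

\section{Basic facts on lattices and groups}\label{s:basic}

\subsection{Lattices}

For a non-degenerate even lattice $L$, we write $A(L)=L^\vee/L$ for the discriminant group, $q(L)$ for the discriminant form, and $l(L)$ for the minimal number of generators of $A(L)$. The lattice $L(k)$ is $L$ with its form multiplied by $k$, and $U$ is the hyperbolic plane. If $G$ acts on $L$, then $L^G$ is the invariant lattice and $L_G=(L^G)^\perp$ is the coinvariant lattice.

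\begin{thm}[\cite{nikulinint}]\label{thm:lattice}
Let $S,T,T'$ be non-degenerate even lattices.
\begin{enumerate}
\item The even unimodular overlattices of $S\oplus T$ in which $S$ and $T$ are primitive correspond to the gluing maps $q(T)\cong -q(S)$. Isometries of the summands extend to two such overlattices if and only if they are compatible with the gluing maps.
\item Suppose that $T,T'$ have the same signature, and let $\gamma:q(T)\to q(T')$ be an isomorphism. For each prime $p$, the $p$-part of $\gamma$ is induced by an isometry $T\otimes\Z_p\to T'\otimes\Z_p$.
\item If in addition $T$ is indefinite and $\rank T\geq l(T)+2$, then $\gamma$ is induced by an isometry $T\to T'$.
\end{enumerate}
\end{thm}

\subsection{Groups}

Normalizers and centralizers are denoted by $N_H(G)$ and $C_H(G)$. The dihedral group $D_k$ has order $k$.

\begin{lem}\label{lem:group}
Let $V$ be an abelian normal subgroup of a finite group $G$ with $C_G(V)=V$. Put $K=G/V\subset\Aut(V)$ and $\widetilde K=N_{\Aut(V)}(K)$.
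\begin{enumerate}
\item If $V$ is characteristic, then $|\Aut(G)|\leq|Z^1(K,V)|\cdot|\widetilde K|$. If moreover $G=V\rtimes K$ and $H^1(K,V)=0$, every automorphism of $G$ is induced by $V\rtimes\widetilde K$.
\item Suppose that $V\cong C_2^4$ is a free module over the group algebra of a Sylow $2$-subgroup of $K$. Then $H^1(K,V)=0$ and $V$ is characteristic.
\end{enumerate}
\end{lem}

\begin{proof}
The automorphisms which are trivial on $V$ are the maps $g\mapsto f(g)g$ with $f\in Z^1(K,V)$, and the coboundaries give the conjugations by $V$. This proves (1). In (2) the $K$-module $V$ is projective, so $H^1=0$. An abelian $2$-subgroup not contained in $V$ has image of order $k=2$ or $4$ in $K$, and meets $V$ in at most $2^{4/k}$ elements. Its order is therefore at most $8$.
\end{proof}

\section{Finite symplectic actions on the $K3$ lattice $\Lambda$}\label{s:symp}

Let $\Lambda$ be the even unimodular lattice of signature $(3,19)$. Let $\LL$ be the set of finite subgroups $G\neq1$ of $\OO(\Lambda)$ such that $\Lambda_G$ is negative definite and has no root, i.e.\ no vector of square $-2$. These are exactly the groups induced by symplectic actions \cite{nikulinfin}. The next lemma is well known (cf.\ \cite{nikulinfin,dik,whitcher}).

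\begin{lem}\label{lem:deform}
Two $G$-$K3$ surfaces are $G$-deformable if and only if their $G$-lattices are isomorphic.
\end{lem}

\begin{proof}
The $G$-lattice is locally constant in a family. For the converse, fix the action on $\Lambda$. Marked $K3$ surfaces with a K\"ahler class are parametrized by the pairs $(\C\omega,\kappa)$ of a period and an orthogonal positive vector such that no root is orthogonal to both $\omega$ and $\kappa$ \cite[Chapter VIII]{bhpv}. By the Torelli theorem, the marked $G$-$K3$ surfaces with an invariant K\"ahler class are those with $\omega,\kappa\in\Lambda^G\otimes\C$. No root lies in $\Lambda_G$, so the roots remove from this locus a locally finite union of subsets of codimension $3$. Hence it has two components, distinguished by the orientation of $(\operatorname{Re}\omega,\operatorname{Im}\omega,\kappa)$. Changing the sign of the marking exchanges them. A path in one component is covered by finitely many $G$-fixed parts of Kuranishi families.
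\end{proof}

For $G\in\LL$, put $c(G)=\rank\Lambda_G$, and let $\Clos(G)\in\LL$ be the pointwise stabilizer of $\Lambda^G$. It is the kernel of $\OO(\Lambda_G)\to\OO(q(\Lambda_G))$. We quote \cite{hashimoto} with the numbering of its arXiv version.

\begin{thm}[{\cite[Theorems 4.1, 5.1, 7.1, 8.10]{hashimoto}}]\label{thm:hashimoto}\
\begin{enumerate}
\item Up to isometries carrying one group onto the other, the pairs $(G,\Lambda_G)$ with $G\in\LL$ fall into $81$ types $G_1,\dots,G_{81}$. The abstract group determines the type, except that $G_{12}\cong G_{13}\cong Q_8$ and $G_{37}\cong G_{38}\cong T_{24}$. For $G_{12}$ and $G_{13}$, the order of $A(\Lambda_G)$ is $512$ and $1024$ respectively.
\item Each type is one conjugacy class in $\OO(\Lambda)$, except for $G_{70}=\Sy_5$, $G_{74}=L_2(7)$ and $G_{79}=\Al_6$. Each of these consists of two classes, distinguished by $\Lambda^G$.
\item If $c(G)\leq18$, then $\OO(\Lambda^G)\to\OO(q(\Lambda^G))$ is surjective. If $c(G)=19$, then $\OO(\Lambda_G)\to\OO(q(\Lambda_G))$ is surjective, and $\Clos(G)$ is one of Mukai's eleven maximal groups.
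\end{enumerate}
\end{thm}

The groups $G_n$, their closures and their invariant lattices are taken from \cite[Tables 10.2--10.4]{hashimoto}.

\begin{defn}
For $G\in\LL$, let $\Aut_\Lambda(G)\subset\Aut_S(G)\subset\Aut(G)$ be the groups of automorphisms induced by the normalizers of $G$ in $\OO(\Lambda)$ and in $\OO(\Lambda_G)$ respectively. We call $G$ \emph{$\Lambda$-full} if $\Aut_\Lambda(G)=\Aut(G)$, and \emph{$S$-full} if $\Aut_S(G)=\Aut(G)$.
\end{defn}

A conjugacy class in $\LL$ gives exactly $[\Aut(G):\Aut_\Lambda(G)]$ isomorphism classes of $G$-lattices $\Lambda$. Likewise a type gives $[\Aut(G):\Aut_S(G)]$ classes of $G$-lattices $\Lambda_G$. Our task is to compute these indices. By Theorem \ref{thm:hashimoto}, this may be done on any representative.

\begin{lem}\label{lem:tools}
Let $G\in\LL$.
\begin{enumerate}
\item Let $G\subset H\in\LL$. An element of $\Aut_\Lambda(H)$ which preserves $G$ restricts to an element of $\Aut_\Lambda(G)$. The same holds for $\Aut_S$.
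\item If $c(G)\leq18$, then $\Aut_\Lambda(G)=\Aut_S(G)$.
\item Suppose that $G$ is characteristic in $H=\Clos(G)$, that $C_H(G)\subset G$, and that $[H:G]$ is prime to $|Z(G)|$. If $G$ is $S$-full, so is $H$.
\item If $G$ is maximal, then $N_{\OO(\Lambda)}(G)/G\cong\OO(\Lambda^G)=\{\pm1\}\times\SO(\Lambda^G)$. The image of $\Aut_\Lambda(G)$ in $\Out(G)$ is the image of $\SO(\Lambda^G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) holds because $\Lambda_G=(\Lambda_H)_G$. Assertions (2) and (4) follow from Theorems \ref{thm:lattice}(1) and \ref{thm:hashimoto}(3). In (3), the group $\OO(\Lambda_G)$ normalizes $H$, so it suffices to consider automorphisms of $H$ which are trivial on $G$. These are inner because $H^1(H/G,Z(G))=0$.
\end{proof}

Holomorphic and antiholomorphic automorphisms of a $K3$ surface act on $\Lambda$ by isometries. If they preserve a polarization up to sign, they normalize the group of symplectic automorphisms which fix this polarization. We apply this to the models of the maximal groups in \cite{mukai}. Throughout, $\zeta$ is a primitive cube root of unity.

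\section{Subgroups of $F_{384}$ and $T_{192}$}\label{s:quartic}

\subsection{The Fermat quartic}

\begin{prop}\label{prop:fermat}
The group $G_n$ is $\Lambda$-full for
\[
n=26,28,41,43,44,45,58,59,60,67,71,80.
\]
The two quaternion subgroups of $G_{29}=Q_{16}$ have four and two fixed points respectively, and $\Aut_\Lambda(Q_{16})=\Aut_S(Q_{16})$ is the subgroup of index $2$ which preserves each of them.
\end{prop}

We use the surface $x_1^4+x_2^4+x_3^4+x_4^4=0$. Put $\Delta=(\Z/4)^4/\gen{(1,1,1,1)}$, with standard generators $\varepsilon_1,\dots,\varepsilon_4$. For $e\in\Delta$, let $[e]$ be the automorphism $x_k\mapsto i^{e_k}x_k$. Together with the permutations and complex conjugation, these generate a group
\[
\Gamma=\Delta\rtimes(\Sy_4\times C_2)
\]
of order $3072$, where $C_2$ acts on $\Delta$ by $-1$. The normal subgroup $F=F_{384}$ consists of the $[e]\sigma$ with $\sum e_k=0$ for $\sigma$ even and $\sum e_k=2$ for $\sigma$ odd. Put
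\[
\Delta_0=F\cap\Delta\cong C_4^2,\quad
B=\gen{\varepsilon_1-\varepsilon_2,\varepsilon_3-\varepsilon_4},\quad
B'=\gen{\varepsilon_1-\varepsilon_3,\varepsilon_2-\varepsilon_4}.
\]

The twelve elements $\varepsilon_k-\varepsilon_l$ of $\Delta$ are distinct. Hence $C_\Gamma(\Delta_0)=\Delta$, and $C_\Gamma(B)$ and $C_\Gamma(B')$ contain $\Delta$ with index $2$. For $G\subset F$ with image $\overline G$ in $\Sy_4$, we get
\begin{equation}\label{eq:cent}
|C_\Gamma(G)|\leq\begin{cases}
|\Delta^{\overline G}|&\text{if }G\supset\Delta_0,\\
2|\Delta^{\overline G}|&\text{if }G\supset B\text{ or }G\supset B'.
\end{cases}
\end{equation}
Here $|\Delta^{\overline G}|=16,4,4,2$ for $\overline G=\gen{(12)},\gen{(12),(34)},\gen{(1234)},D_8$ respectively.

Consider the elements
\begin{gather*}
a=[\varepsilon_1+\varepsilon_3](12),\quad j=[2\varepsilon_3](34),\\
b=[\varepsilon_1-\varepsilon_2],\quad d=[\varepsilon_1-\varepsilon_3],\quad a'=dj
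\end{gather*}
of $F$. They satisfy
\begin{gather*}
a^2=[\varepsilon_3-\varepsilon_4],\quad j^2=a^4,\quad a'^2=b,\\
bab^{-1}=a^5,\quad jaj^{-1}=a^{-1},\quad dad^{-1}=ba.
\end{gather*}
Computing squares shows that the elements of order $8$ in $F$ are the $48$ elements $[e](kl)$ with $e_k+e_l$ odd. Those over $(12)$ form two $\Delta$-conjugacy classes, given by $e_3-e_4=\pm1$, and $(34)$ exchanges the two classes. So all $48$ are conjugate in $\Gamma$, and
\[
|C_\Gamma(a)|=64,\quad C_F(a)=\gen a,\quad N_F(\gen a)=\gen{a,b,j}.
\]

\begin{proof}[Proof of Proposition \ref{prop:fermat}]
(1) We begin with the following eight groups:
\begin{gather*}
G_{26}=\gen{a,bj},\quad G_{28}=\gen{a,b},\quad G_{29}=\gen{a,j},\\
G_{43}=\gen{a,a'},\quad G_{44}=\gen{a,d},\quad G_{45}=\gen{a,b,j},
\end{gather*}
the preimage $G_{60}$ of $\gen{(12),(34)}$ in $F$, and the unique Sylow $2$-subgroup $G_{71}$ of $F$ containing $a$. We have $G_{60}=N_F(G_{28})$ and $G_{60}/G_{28}\cong C_2^2$. The three intermediate groups are $G_{43},G_{44},G_{45}$. They are pairwise non-isomorphic: only $G_{43}$ has $16$ elements of order $8$, and only $G_{45}$ has a normal cyclic subgroup of order $8$.

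Let $G$ be one of the eight groups. Then an embedding $G\to F$ which fixes $a$ has image $G$. Indeed, a group of order $16$ containing $a$ is determined by its action on $\gen a$. For orders $32$ and $64$ the image normalizes $G_{28}$, and for order $128$ it is the Sylow subgroup containing $a$.

It follows that $C_\Gamma(a)$ normalizes $G$, and that any automorphism of $G$ can be made to fix $a$ by composing it with an element of $N_\Gamma(G)$. Let $f(G)$ be the number of automorphisms fixing $a$. Then $G$ is $\Lambda$-full as soon as $f(G)\leq64/|C_\Gamma(G)|$.

For $G_{26}$ and $G_{28}$, which are generated by $a$ and a non-central involution, we have $f=4$ and $f=2$, and these automorphisms are inner. For the five larger groups, \eqref{eq:cent} reduces the claim to the following bounds.
\begin{itemize}
\item $f(G_{43})\leq8$, because $a'$ goes to one of the eight elements of order $8$ outside $G_{28}$.
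\item $f(G_{44})\leq4$. The group $\Delta_0$ is the only abelian subgroup of index $2$, and $d$ goes to one of the four solutions $x\in\Delta_0$ of $x\cdot axa^{-1}=a^2$.
\item $f(G_{45})\leq f(G_{26})f(G_{28})=8$.
\item $f(G_{60})\leq16$ and $f(G_{71})\leq32$. An automorphism fixing $a$ preserves the chain $G_{45}\subset G_{60}\subset G_{71}$. At each step it has at most two extensions, since $C_F(G_{45})=\gen{a^4}$.
\end{itemize}

For $G_{29}$, the automorphisms fixing $a$ are $j\mapsto a^kj$. They are inner for $k$ even. For $k$ odd they exchange $\gen{a^2,j}$ and $\gen{a^2,aj}$. The element $a^2$ fixes just the four points with $x_3=x_4=0$. Of these, $j$ fixes all and $aj$ fixes two. By Lemma \ref{lem:deform}, the two quaternion subgroups are not conjugate in $\OO(\Lambda)$. Their coinvariant lattices therefore have different discriminants, and no isometry of $\Lambda_{G_{29}}$ exchanges them.

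(2) Let $G$ be $G_{80}=F$, or the preimage $G_{67}$ of $\gen{(12),(123)}$. It has the Sylow $2$-subgroup $G_{71}$ or $G_{44}$. By (1), after composing an automorphism of $G$ with an element of $\Gamma$, we get an embedding $\psi:G\to F$ which is the identity on this Sylow subgroup, hence on $\Delta_0$. Then $\psi(g)g^{-1}\in C_F(\Delta_0)=\Delta_0$. This is a cocycle of $G/\Delta_0$ which vanishes on a Sylow $2$-subgroup. It is thus a coboundary, and $\psi$ is inner.

(3) The group $G_{58}=C_2\wr C_4$ is a subgroup of index $2$ in $G_{71}$ with an element of order $8$. The $16$ elements of order $8$ in $G_{71}$ are conjugate in $G_{71}$ and generate $G_{43}$. So there are at most three such subgroups. One of them is $G_{60}$, which is not generated by two elements since $G_{60}/B\cong C_2^3$. As $G_{71}$ is normal in a Sylow subgroup of $\Gamma$ of order $1024$, we get $|N_\Gamma(G_{58})|\geq512$. Also $G_{58}\supset B$ and $\overline G_{58}=D_8$, so $|C_\Gamma(G_{58})|\leq4$. Thus $\Gamma$ induces at least $128$ automorphisms. Lemma \ref{lem:group}, applied to the base group $\F_2[C_4]$, gives $|\Aut(G_{58})|\leq8\cdot16=128$.

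(4) Put $r=[2\varepsilon_1](1234)$. The groups $\gen{b,r}=\Delta_0\rtimes\gen r$ and $\gen{d,r}=B'\rtimes\gen r$ have exponent $4$ and orders $64$ and $32$. The only such $2$-generator groups in the list are $G_{59}$ and $G_{41}$. The first is normal in a Sylow $2$-subgroup of $\Gamma$. The second is one of the two maximal subgroups of the first which do not contain $\Delta_0$. By \eqref{eq:cent}, $\Gamma$ induces at least $1024/4=256$ automorphisms of $G_{59}$ and at least $512/8=64$ of $G_{41}$.

There are no others. The elements $r$ and $r^2$ fix only $2$ and $4$ elements of $\Delta_0$, so $\Delta_0$ is the only abelian subgroup of order $16$ in $G_{59}$. The commutator subgroup is $B'$. This leaves $8$ images for $b$ and $32$ for $r$. In $G_{41}$ the element $r^2$ inverts $B'$, so the maximal subgroup $\gen{B',r^2}$ has four elements of order $4$. The other two maximal subgroups have at least eight. Hence $\gen{B',r^2}$ is characteristic, which leaves $4$ images for $d$ and $16$ for $r$.
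\end{proof}

\subsection{The Schur quartic}

\begin{prop}\label{prop:schur}
The group $G_n$ is $\Lambda$-full for $n=13,24,37,40,69,77$. The group $G_{13}$ has four fixed points and is contained in $G_{37}$. The group $G_{12}$ has two fixed points.
\end{prop}

\begin{proof}
Let $f=x^4+xy^3$. The binary tetrahedral group $T_{24}\subset\SL(2,\C)$ permuting the roots of $f$ acts on $f$ by a character $\chi$ of order $3$, with kernel $Q_8$. The surface $f(x_1,x_2)+f(x_3,x_4)=0$ admits complex conjugation, the exchange $s$ of the two pairs of variables, and the automorphisms
\[
\diag(A_1,\lambda A_2),\qquad A_1,A_2\in T_{24},\quad\lambda^4=\chi(A_1)/\chi(A_2).
\]
Let $\Gamma'$ be the group they generate. An automorphism of the last kind is symplectic if and only if $\lambda^2=\chi(A_1)$, which forces $\chi(A_1)\chi(A_2)=1$. The symplectic ones form $G_{69}=E\rtimes C_3$, where $E=Q_8*Q_8=G_{40}$. Adding $s$ gives $G_{77}=T_{192}$. In both groups $E$ is the largest normal $2$-subgroup.

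We have $\Out(E)=\Sy_3\wr C_2$. The image $R$ of $\Gamma'$ in it is generated by $C_3\times C_3$, the exchange of the factors, and the simultaneous inversion. So $R$ has index $2$ and is the normalizer of the image of $G_{69}$. Hence an automorphism of $G=G_{69}$ or $G_{77}$ becomes trivial on $E$ after composition with an element of $\Gamma'$. It is then given by an element of $\Hom(G/E,Z(E))$. This group is trivial for $G_{69}$. For $G_{77}$ its non-trivial element is induced by $\diag(1,1,i,i)$.

On the Fermat quartic, $E$ appears as the product of the quaternion groups $\gen{b,[2\varepsilon_1](12)}$ and $\gen{a^2,j}$. The element $[\varepsilon_1]$ induces a transposition in $\Out(Q_8)$ on the first and centralizes the second. So $\Aut_\Lambda(E)$ is not contained in the preimage of $R$, and $E$ is $\Lambda$-full. Every automorphism of a factor $Q_8=G_{13}$, or of $Q_8*C_4=G_{24}$, extends to $E$. These two groups are therefore $\Lambda$-full.

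On the Schur quartic, the first factor $Q_8$ and $\diag(\zeta,\zeta^2,\zeta,1)$ generate $G_{37}$. Complex conjugation inverts the second generator, so it generates $\Out(T_{24})=C_2$. This $Q_8$ fixes the four points with $x_1=x_2=0$. By Proposition \ref{prop:fermat}, the other type of $Q_8$ has two fixed points.
\end{proof}

\section{Subgroups of $M_{20}$ and $H_{192}$}\label{s:mathieu}

\subsection{Use of a Niemeier lattice}

Let $N$ be the Niemeier lattice of type $A_1^{\oplus24}$. The Mathieu group $M_{24}$ acts on it by permuting the simple roots. For the facts on $M_{24}$ used below, see \cite[Chapters 10, 11]{cs}.

\begin{lem}[cf.\ Mukai's appendix to \cite{kondo}]\label{lem:niemeier}
Suppose that $1\neq G\subset M_{24}$ has a fixed point and at least five orbits. Then $(G,N_G)$ is one of the $81$ types, and $N_{M_{24}}(G)$ acts on $G$ through $\Aut_S(G)$.
\end{lem}

\begin{proof}
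By \cite{mukai}, $G$ is one of the $79$ groups. By \cite[Lemmas 3.2 and 3.7]{hashimoto}, it then suffices to show $l(N^G)\leq\rank N^G-2$. A fixed simple root and half the sum of all simple roots span a sublattice of $N^G$ of rank $2$ and discriminant $23$. Since $A(N^G)$ is killed by $|G|$, which is prime to $23$, the inequality follows.
\end{proof}

\begin{prop}\label{prop:octad}
The group $G_n$ is $S$-full for $n=39,49,56,64,65,66,73,76,81$. Moreover:
\begin{enumerate}
\item $\Aut(G_{66})$ and $\Aut(G_{76})$ have order $384$;
\item $\Aut(G_{81})$ has order $23040$;
\item $\Aut(G_{64})$ and $\Aut(G_{73})$ have order $960$, and their elements extend to $G_{81}$.
\end{enumerate}
\end{prop}

\begin{proof}
The stabilizer of an octad is $V\rtimes\Al_8$. Here $V\cong C_2^4$ fixes the octad pointwise and is regular on the other $16$ points, and $\Al_8=\GL(V)$. The $3$-cycles and $5$-cycles fix no non-zero vector of $V$. Put
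\[
K_1=\gen{(123),(12)(45),(45)(67)}\cong D_{12},\qquad K_2=\Al_5.
\]
The groups $V\rtimes K_1=H_{192}$ and $V\rtimes K_2=M_{20}$ have orbits of lengths $1,2,2,3,16$ and $1,1,1,5,16$. So Lemma \ref{lem:niemeier} applies to their subgroups.

Make $V$ an $\F_4$-space by means of $(123)$. Then $(12)(45)$ is antilinear, so $V=\F_4\otimes V_0$, where $V_0$ is its fixed space. The linear involution $(45)(67)$ commutes with it and hence acts non-trivially on $V_0$. Thus $V$ is the regular module of the four-group generated by these two involutions. Lemma \ref{lem:group} now applies to $V\rtimes K$ for
\[
K=C_2,\ C_3,\ C_2^2,\ D_6,\ C_6,\ D_{12}\subset K_1
\quad\text{and}\quad K=C_5,\ D_{10}\subset K_2.
\]
These are the groups $G_n$ with $n=39,49,56,65,66,76$ and $n=64,73$. All their automorphisms are induced by $V\rtimes N_{\Al_8}(K)\subset M_{24}$, which acts faithfully if $V^K=0$. For $K=C_6,D_{12}$ the normalizer is $(\Sy_3\times D_8)\cap\Al_8$, of order $24$. For $K=C_5,D_{10}$ it has order $60$ and normalizes $K_2$. This gives (1) and (3).

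The group $K_2$ acts on $V$ as $\SL(2,\F_4)$, and its normalizer is $\Gamma\mathrm L(2,\F_4)$, of order $360$. It is generated by an involution $t$ and an element of order $3$. The value of a cocycle at $t$ lies in $V^t$, so $|Z^1(K_2,V)|\leq4\cdot16$. Hence
\begin{equation}\label{eq:m20}
|\Aut(M_{20})|\leq64\cdot360=23040.
\end{equation}
On the other hand, $M_{20}$ is also the pointwise stabilizer of four points in $M_{24}$. It is transitive on the other $20$ points, and its normalizer has order $960\cdot24=23040$. The stabilizer of one of the $20$ points fixes no other of them. So an element centralizing $M_{20}$ fixes all $20$ and is trivial. Thus equality holds in \eqref{eq:m20}, and $M_{20}$ is $S$-full.
\end{proof}

\subsection{The Sylow $2$-subgroup of $M_{20}$}

\begin{prop}\label{prop:sylow}
The group $G_n$ is $\Lambda$-full for $n=10,22,23,27,42,50,57,75$.
\end{prop}

\begin{proof}
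These groups have $c\leq18$, so it suffices to show that they are $S$-full.

(1) Let $J\subset\SL(2,\F_4)$ be the upper unitriangular group, and put $P=V\rtimes J=G_{57}$. Its center is $Z=V^J\cong\F_4$. We have $P/Z=V/Z\times J\cong\F_4\times\F_4$, and the squaring map $P/Z\to Z$ is $(x,y)\mapsto xy$. The preimages $V,V'$ of the two axes are the only subgroups isomorphic to $C_2^4$.

The automorphisms of $P$ which are trivial on $P/Z$ and $Z$ form the group $\Hom(P/Z,Z)$. The quotient of $\Aut(P)$ by it lies in the group $\Theta$ of pairs of automorphisms of $P/Z$ and $Z$ compatible with squaring. The group $\Theta$ is generated by the scalings $(x,y)\mapsto(\lambda x,\mu y)$, the Frobenius map, and the exchange of $x$ and $y$. Indeed, additive bijections of $\F_4$ with $\alpha(x)\beta(y)=\gamma(xy)$ and $\alpha(1)=\beta(1)=1$ are all equal to one field automorphism.

The scalings and the Frobenius map are induced by $\Gamma\mathrm L(2,\F_4)$. The kernel of the restriction
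\[
Z^1(K_2,V)\to Z^1(J,V)=\Hom(P/V,Z)
\]
consists of the coboundaries of the elements of $Z$. The two groups have orders $64$ and $16$, so the restriction is onto. By Proposition \ref{prop:octad}, $\Hom(P/V,Z)\subset\Aut_S(P)$.

The only group of order $192$ in the list with a normal Sylow $2$-subgroup is $G_{75}$. So both $N_{M_{20}}(P)$ and the preimage of $\Al_4$ in $F_{384}$ are of this type. In the Fermat model, one of $V,V'$ is generated by the double transpositions and the even sign changes, and $[\varepsilon_1]$ does not normalize it. Hence $\Aut_S(P)$ contains an element exchanging $V$ and $V'$. It therefore contains $\Hom(P/V',Z)$ as well, and maps onto $\Theta$. So $P$ is $S$-full, and so is $G_{75}=\Clos(P)$ by Lemma \ref{lem:tools}(3).

(2) Let $\F_4=\F_2(\theta)$. The following subspaces $W\subset P/Z$ have the indicated preimages in $P$.
\[
\begin{array}{c|c|c}
W&\text{preimage}&\text{bound}\\\hline
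\F_2\times\F_2&G_{22}=C_2\times D_8&4\\
\gen{(1,0),(\theta,1)}&G_{23}=C_2^2\rtimes C_4&2\\
\{(x,x^2)\}&G_{27}=C_2\times Q_8&12\\
\{(x,y)\mid x+y\in\F_2\}&G_{42}&4
\end{array}
\]
Each preimage has center $Z$, and the automorphisms in $\Hom(W,Z)$ extend to $P$. The last column bounds the number of pairs of automorphisms of $W$ and $Z$ compatible with squaring. It is read off from the values of $xy$ on $W\setminus\{0\}$, which are
\[
0,0,1;\qquad 0,\theta,\theta^2;\qquad 1,1,1;\qquad 0,0,1,1,1,\theta,\theta^2.
\]
In the last case, for instance, the sets $\{(1,0),(0,1)\}$ and $\{(\theta,\theta),(\theta^2,\theta^2)\}$ are preserved, and together they span $W$. The bounds are attained in $\Theta$. Use the Frobenius map in all cases, the exchange in all but the second, and $(x,y)\mapsto(\theta x,\theta^2y)$ in the third. So every automorphism of these four groups extends to $P$. Every automorphism of $G_{10}=D_8$ extends to $G_{22}$.

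(3) Write $G_{50}=A\rtimes\gen t\subset G_{75}=P\rtimes\gen t$, with $A\cong C_4^2$ and $t^3=1$. Then $A$ is free of rank one over $R=(\Z/4)[t]/(t^2+t+1)$, and $2A=Z$. The automorphisms which are trivial on $G_{50}/A$ form a subgroup of index $2$. By Lemma \ref{lem:group}, it is generated by the inner automorphisms and the units in $1+2R$. Such a unit corresponds to a $t$-equivariant homomorphism $A/Z\to Z$. By Maschke's theorem this extends equivariantly to $P/Z$, so the automorphism extends to $G_{75}$. An automorphism which is non-trivial on $G_{50}/A$ is induced by $G_{67}$.
\end{proof}

\section{The remaining groups}\label{s:rest}

\subsection{Subgroups of $\Al_{4,4}$}

\begin{prop}\label{prop:a44}
The group $G_n$ is $\Lambda$-full for
\[
n=18,20,36,47,51,52,53,61,68,72,78.
\]
\end{prop}

\begin{proof}
We have $G_{78}=\Al_{4,4}=(\Sy_4\times\Sy_4)^+$, where $+$ denotes the subgroup of even elements. It acts on the surface
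\begin{gather*}
x^2+y^2+z^2=\sqrt3u^2,\qquad x^2+\zeta y^2+\zeta^2z^2=\sqrt3v^2,\\
x^2+\zeta^2y^2+\zeta z^2=\sqrt3w^2
\end{gather*}
(see \cite{mukai} and \cite[Section 8.2]{hashimoto}). We describe a map by the image of $(x:y:z:u:v:w)$. The first factor $\Al_4$ is generated by the even sign changes of $x,y,z$ and by $(y:z:x:u:\zeta v:\zeta^2w)$. The second is generated by the even sign changes of $u,v,w$ and by $t=(x:\zeta^2y:\zeta z:v:w:u)$. The automorphism $(u:v:w:x:z:y)$ exchanges the factors. The antiholomorphic map $(\bar x:\bar y:\bar z:\bar u:\bar w:\bar v)$ centralizes the first factor and inverts $t$. Hence all of
\[
\Aut(\Al_{4,4})=\Aut(\Al_4\times\Al_4)=\Sy_4\wr C_2
\]
is induced by isometries of $\Lambda$. This settles $G_{78}$ and $G_{72}=\Al_4^2$. It also settles $G_{52}=C_2^2\times\Al_4$, whose automorphism group $\Sy_3\times\Sy_4$ is induced by $\Sy_4\times\Sy_4$.

Let $H$ be $\gen{(12),(34)}$, $\gen{(1324)}$, or the group $D_8$ they generate. Then $G=(H\times\Sy_k)^+$ is $G_{18},G_{20},G_{36}$ for $k=3$ and $G_{51},G_{53},G_{68}$ for $k=4$. The kernel $\Al_k$ of $G\to H$ is generated by the elements of order $3$. The kernel $H^+$ of $G\to\Sy_k$ consists of the $2$-elements centralizing $\Al_k$. Both kernels are therefore characteristic. So an automorphism of $G$ comes from an automorphism of $\Sy_k$ and an automorphism of $H$ preserving $H^+$. All such pairs are induced by $D_8\times\Sy_k$.

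The group $G_{47}=C_3\times\Al_4$ has $144$ automorphisms. The $48$ which preserve both factors are induced by $\Sy_3\times\Sy_4$, and they form a complement to the normal subgroup $\Hom(\Al_4,C_3)$. On the double plane $w^2=x^6+y^6+z^6$, the group $G_{47}$ is generated by $\diag(-1,-1,1)$, $\diag(1,\zeta,\zeta^2)$ and the cyclic permutation of $x,y,z$. There $\diag(1,1,\zeta)$ induces a generator of $\Hom(\Al_4,C_3)$. So $G_{47}$ is $\Lambda$-full, and so is $G_{61}=\Clos(G_{47})$ by Lemma \ref{lem:tools}(2), (3).
\end{proof}

\subsection{The groups $M_9$, $T_{48}$ and $L_2(7)$}

\begin{prop}\label{prop:real}
The group $G_n$ is $\Lambda$-full for $n=30,33,46,54,63$, and for both conjugacy classes with $n=74$.
\end{prop}

\begin{proof}
All the surfaces below are defined over $\R$, and complex conjugation inverts their diagonal automorphisms.

The group $G_{63}=M_9=E\rtimes Q_8$ acts on
\[
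w^2=x^6+y^6+z^6-10(x^3y^3+y^3z^3+z^3x^3).
\]
Here $E\cong C_3^2$ is generated by $\diag(1,\zeta,\zeta^2)$ and the cyclic permutation. The automorphism $\diag(1,1,\zeta)$ acts on $E$ with order $3$, and complex conjugation acts with determinant $-1$. So all of $E\rtimes\GL(2,\F_3)$ is induced. By Lemma \ref{lem:group}, this gives every automorphism of $M_9$, of $G_{30}=E\rtimes C_2$ and of $G_{46}=E\rtimes C_4$.

The group $G_{54}=T_{48}\cong\GL(2,\F_3)$ acts on $w^2=xy(x^4+y^4)+z^6$. It contains $(x,y,z,w)\mapsto(\eta x,\eta^3y,z,-w)$, where $\eta$ is a primitive eighth root of unity. An element of order $8$ in $\GL(2,\F_3)$ is not conjugate to its inverse. So complex conjugation generates $\Out(T_{48})=C_2$.

The group $L_2(7)$ acts on each of the surfaces
\[
w^2=xy^5+yz^5+zx^5-5x^2y^2z^2,\qquad w^4=x^3y+y^3z+z^3x,
\]
with a diagonal element of order $7$. This element is not conjugate to its inverse, so complex conjugation generates $\Out(L_2(7))=C_2$ in both cases. The two possible invariant lattices are
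\[
\sm{2&1&0\\1&4&0\\0&0&28},\qquad\sm{4&2&2\\2&8&1\\2&1&8}.
\]
The double plane has the first, since the second does not represent $2$. The quartic has the second, since $w\mapsto iw$ acts on the invariant lattice with order $4$, and the first has no such isometry. Finally, every automorphism of $G_{33}=C_7\rtimes C_3$ is induced by $\Aut(L_2(7))=\PGL(2,\F_7)$.
\end{proof}

\subsection{The groups $N_{72}$ and $\Al_6$}

The invariant lattices of the two classes of $\Al_6$ are
\begin{equation}\label{eq:a6}
T'=\sm{2&1&0\\1&8&0\\0&0&12},\qquad T''=\sm{6&0&3\\0&6&3\\3&3&8}.
\end{equation}
That of $G_{62}=N_{72}$ is obtained from $T''$ by replacing the entry $8$ with $12$.

\begin{prop}\label{prop:n72}
The group $N_{72}$, and the group $\Al_6$ with invariant lattice $T''$, are $\Lambda$-full.
\end{prop}

\begin{proof}
In both cases let $e_1,e_2,e_3$ be the given basis of $\Lambda^G$. By Lemma \ref{lem:tools}(4), the rotation $(e_1,e_2,e_3)\mapsto(e_2,-e_1,e_3-e_1)$ extends to some $\sigma\in N_{\OO(\Lambda)}(G)$.

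(1) Let $G=\Al_6$ (compare \cite{koz}). The group $\Sy_6$ acts on the surface $\sum x_k=\sum x_k^2=\sum x_k^3=0$ in $\mathbb P^5$. This surface has invariant lattice $T''$, as $T'$ does not represent $6$. Since $|\Out(\Al_6)|=4$, it suffices to show that the automorphism induced by $\sigma$ does not come from $\Sy_6$.

Suppose it does. Multiplying $\sigma$ by an element of $G$, we may assume that it acts on $G$ as $\pi=1$ or $\pi=(12)$. By the Lefschetz formula, elements of orders $2,3,4,5$ have traces $3,1,-1,-1$ on $\Lambda_G$. So $\Lambda_G\otimes\Q$ is the sum of three distinct absolutely irreducible representations, of dimensions $5,5,9$. Each extends to $\Sy_6$, and by Schur's lemma $\sigma$ acts on each as $\pm\pi$. Thus $\sigma^2$ is trivial on $\Lambda_G$, hence on $A(\Lambda^G)$. But it sends the class of $e_1/3$ to its negative, a contradiction.

(2) Let $G=N_{72}=C_3^2\rtimes D_8$. By Lemma \ref{lem:group}, $|\Out(G)|=2$. If $G$ is not $\Lambda$-full, we may therefore assume that $\sigma$ centralizes $G$. We use the surface $X$ given by
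\[
x_1^3+x_2^3+x_3^3+x_4^3=x_1x_2+x_3x_4+x_5^2=0.
\]
Its hyperplane class is one of $\pm e_1,\pm e_2$, the only vectors of square $6$. The self-dual harmonic forms of the Ricci-flat metric in this class span $\Lambda^G\otimes\R$. By the Torelli theorem, the isometry group of this metric maps isomorphically onto the stabilizer in $\OO(\Lambda)$ of this oriented $3$-space \cite[Section 2]{fl}. So $\sigma$ is induced by a diffeomorphism commuting with $G$.

The subgroup $E=C_3^2$ consists of the matrices $\diag(\alpha,\alpha^{-1},\beta,\beta^{-1},1)$ with $\alpha^3=\beta^3=1$, and these linearize $L=\mathcal O_X(1)$. The subgroups $\{\alpha=1\}$ and $\{\beta=1\}$ act trivially on the fibers of $L$ over their fixed points. The subgroup $\{\alpha=\beta\}$ fixes three points on each of the lines $x_2=x_4=x_5=0$ and $x_1=x_3=x_5=0$. These are two $E$-orbits, on which the weights of $L$ are opposite. The fourth subgroup $\{\alpha\beta=1\}$ is conjugate to the third in $G$.

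Since $\sigma$ commutes with $G$, it multiplies all these weights by one and the same sign. So on one of the two bundles $L\otimes(\sigma^*L)^{\pm1}$ all stabilizers in $E$ act trivially. This bundle descends to $X/E$, so the square of its first Chern class is divisible by $9$. But this square is $(e_1\pm e_2)^2=12$, a contradiction.
\end{proof}

\subsection{The other cases}

\begin{prop}\label{prop:easy}
The group $G_n$ is $\Lambda$-full for
\[
n=6,12,16,17,31,32,34,35,38,48,55,70.
\]
The quaternion subgroup of $G_{38}$ has two fixed points.
\end{prop}

\begin{proof}
The groups $D_6$, $\operatorname{Hol}(C_5)$, $\Sy_4$ and $\Sy_5$ $(n=6,32,34,70)$ have no outer automorphism. The subgroup $Q_8$ of $G_{38}\subset T_{48}$ acts irreducibly on the variables $x,y$ of the double plane in Proposition \ref{prop:real}. So it fixes only the two points over $(0:0:1)$, and it is $G_{12}$. For each of the following inclusions, every automorphism of the smaller group is conjugation by an element of the larger one:
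\begin{gather*}
G_{12}\subset T_{48},\quad G_{38}\subset T_{48},\quad G_{16}=D_{10}\subset\operatorname{Hol}(C_5),\\
G_{17}=\Al_4\subset\Sy_4,\quad G_{55}=\Al_5\subset\Sy_5,\quad G_{35}=C_2\times\Al_4\subset C_2\times\Sy_4,\\
G_{31}=C_3\times\Sy_3\subset\Sy_3\times\Sy_3,\quad G_{48}=\Sy_3\times\Sy_3\subset N_{72}=\Sy_3\wr C_2.
\end{gather*}
This proves the proposition.
\end{proof}

\section{Automorphisms which are not induced by $\OO(\Lambda)$}\label{s:obstruction}

\begin{prop}\label{prop:index2}
The index of $\Aut_\Lambda(G)$ in $\Aut(G)$ is $2$ for $G_{66}=2^4C_6$, for $G_{76}=H_{192}$, and for $\Al_6$ with the invariant lattice $T'$ of \eqref{eq:a6}.
\end{prop}

\begin{proof}
The invariant lattice $T$ of $H_{192}$ is $\gen4\oplus\gen8\oplus\gen{12}$. Its summands are pairwise non-isometric, so $|\SO(T)|=4$.\footnote{Table 1 in the arXiv version of \cite{bh} lists a group of order $8$ at this place.} The group $H_{192}$ acts on the surface
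\[
x_1^2+x_3^2+x_5^2=x_2^2+x_4^2+x_6^2,\qquad x_1^2+x_4^2=x_2^2+x_5^2=x_3^2+x_6^2
\]
by signed permutations which preserve the hexagon $1,2,\dots,6$. So it commutes with complex conjugation, and with the non-symplectic involution $x_k\mapsto(-1)^kx_k$. The first negates the hyperplane class and the second fixes it, so they generate $\SO(T)$. By Lemma \ref{lem:tools}(4), the normalizer of $H_{192}$ induces only inner automorphisms. An isometry normalizing $G_{66}$ normalizes its closure $H_{192}$, which acts faithfully on $G_{66}$. Thus $|\Aut_\Lambda(G)|=192$ for both groups, while $|\Aut(G)|=384$ by Proposition \ref{prop:octad}.

For $\Al_6$ we have $|\OO(T')|=8$. The isometry $-1$ and the reflection in a vector of square $2$ in $T'$ both centralize $G$. So the image of $\OO(T')$ in $\Out(\Al_6)$ has order at most $2$. This class is represented by the double plane branched along Wiman's sextic \cite{wiman}, since $T''$ does not represent $2$. The sextic has a real equation, and its group $\Al_6$ lifts to a perfect triple cover in $\SL(3,\C)$. Complex conjugation inverts the center of this cover, so it induces an outer automorphism of $\Al_6$. The image therefore has order $2$.
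\end{proof}

\begin{prop}\label{prop:index3}
The index of $\Aut_\Lambda(G)$ in $\Aut(G)$ is $3$ for $G_{64}=2^4C_5$, $G_{73}=2^4D_{10}$ and $G_{81}=M_{20}$.
\end{prop}

\begin{proof}
The invariant lattice of $M_{20}=V\rtimes\Al_5$ is
\[
T=\sm{4&0&2\\0&4&2\\2&2&12},
\]
and $|\SO(T)|=8$. We claim that $\SO(T)\to\Out(M_{20})$ is injective. Suppose not. As $M_{20}$ has trivial center, there is then an involution $\iota\in\OO(\Lambda)$ which centralizes $M_{20}$ and has eigenvalues $1,-1,-1$ on $T$.

In the octad stabilizer, $M_{20}$ is doubly transitive on its orbits of lengths $5$ and $16$. So $T^\perp\otimes\Q$ is the sum of absolutely irreducible representations of dimensions $4$ and $15$, the latter being $\Lambda_V\otimes\Q$. The involution $\iota$ acts on each as a scalar. Hence one of its two eigenlattices $L$ lies in
\[
\Lambda^V\cong U(2)^{\oplus3}\oplus\gen{-8}
\]
and has signature $(k,l)$ with $k\in\{1,2\}$ and $l\in\{0,4\}$. The lattice $L(1/2)$ is even. It is unimodular, because $A(L)$ is killed by $2$. So $8$ divides $k-l$, which is impossible. This proves the claim. Thus $|\Aut_\Lambda(M_{20})|=7680$, and the index is $3$ by Proposition \ref{prop:octad}.

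Let $G=G_{64}$ or $G_{73}$. An isometry normalizing $G$ normalizes $\Clos(G)=M_{20}$. The group $G$ has six conjugates in $M_{20}$, and $\Aut(M_{20})$ permutes them. The stabilizer of $G$ in $\Aut(M_{20})$ maps onto $\Aut(G)$, which has order $960$. The stabilizer in $\Aut_\Lambda(M_{20})$ has index $3$ in it, and its order $1280$ is prime to $3$. So its image $\Aut_\Lambda(G)$ has index exactly $3$.
\end{proof}

\section{Uniqueness of symplectic actions}\label{s:unique}

Theorem \ref{thm:known}(1), Lemma \ref{lem:tools}(2) and Sections \ref{s:quartic}--\ref{s:obstruction} cover all $81$ types (see Table \ref{t:index}). The two classes of $\Al_6$ are of the same type, so both are $S$-full by Proposition \ref{prop:n72}. We have proved the following.

\begin{thm}\label{thm:indices}
Let $G\in\LL$.
\begin{enumerate}
\item $G$ is $S$-full unless $G=Q_{16}$, in which case $\Aut_S(G)$ has index $2$ in $\Aut(G)$.
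\item $\Aut_\Lambda(G)=\Aut_S(G)$, except in the six cases of Propositions \ref{prop:index2} and \ref{prop:index3}.
\end{enumerate}
\end{thm}

Consequently the $G$-lattice $\Lambda_G$ determines the $G$-lattice $\Lambda$ unless $G$ belongs to
\[
\mathcal E=\{\Sy_5,\ L_2(7),\ \Al_6,\ 2^4C_6,\ H_{192},\ 2^4C_5,\ 2^4D_{10},\ M_{20}\}.
\]

\subsection{Case $G\in\mathcal E$}

Let $G\in\mathcal E$, and let $\Lambda_1,\dots,\Lambda_m$ represent the $G$-lattices of $G$-$K3$ surfaces. By Theorem \ref{thm:indices}(1), they have a common coinvariant $G$-lattice $S$. So $\Lambda_k$ is obtained by gluing $S$ to a positive definite lattice $T_k$ of rank $3$ with trivial action. By \cite[Table 10.2]{hashimoto}, the elementary divisors $(d_1,d_2,d_3)$ of $A=A(S)$ are
\begin{equation}\label{eq:divisors}
(1,5,60),\quad(1,7,28),\quad(1,3,60),\quad(4,4,24),\quad(2,2,40)
\end{equation}
for $\Clos(G)=\Sy_5,L_2(7),\Al_6,H_{192},M_{20}$ respectively.

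\begin{prop}\label{prop:stable}
The $G$-lattices $\Lambda_k\oplus U$ are isomorphic to each other. So are the $\Z[G]$-modules $\Lambda_k$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:lattice}(3), there is an isometry $T_1\oplus U\to T_k\oplus U$ compatible with the gluing maps. Together with the identity of $S$, it gives the first assertion.

As a module, $\Lambda_k$ is the fiber product of $S^\vee\to A$ and a surjection $\Z^3\cong T_k^\vee\to A$. Two such surjections differ by an element of $\GL(3,\Z/d_3)$, whose determinant can be changed by any unit congruent to $1$ modulo $d_1$. By \eqref{eq:divisors}, the only units modulo $d_1$ are $\pm1$. So we may take the determinant to be $\pm1$, and then the element lifts to $\GL(3,\Z)$.
\end{proof}

We use complex multiplication in the following form. Let $Y$ be a $K3$ surface of Picard number $20$, with transcendental lattice $W$. Then $W\otimes\Q$ is a line over the imaginary quadratic field $K$ of its Hodge endomorphisms. For $\tau\in\Aut(\C)$, \'etale cohomology gives an isometry $\tau_*:H^2(Y,\widehat\Z(1))\to H^2(Y^\tau,\widehat\Z(1))$. It is compatible with automorphisms and identifies the N\'eron--Severi groups.

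\begin{thm}[Rizov \cite{rizov}; see also {\cite[Theorem 4.2]{valloni}}]\label{thm:cm}
Let $s$ be a finite id\`ele of $K$. Let $u$ be the ad\`elic isometry which is $s/\bar s$ on $W$ and the identity on $W^\perp$. Then there is $\tau\in\Aut(\C/K)$ such that $\tau_*\circ u^{-1}$ maps $H^2(Y,\Q(1))$ onto $H^2(Y^\tau,\Q(1))$.
\end{thm}

\begin{prop}\label{prop:galois}
There is a $G$-$K3$ surface $Y$ of Picard number $20$ such that each $\Lambda_k$ is the $G$-lattice of a conjugate of $Y$.
\end{prop}

\begin{proof}
Put $T=T_1$ and let $k>1$. We first place $T_k$ in $T\otimes\Q$. Let $\Sigma$ be any finite set of primes containing the divisors of $2|A|$. By Theorem \ref{thm:lattice}(2), there are isometries $f_p:T_k\otimes\Z_p\to T\otimes\Z_p$ compatible with the gluing maps. By the Hasse--Minkowski theorem, there is an isometry $f:T_k\otimes\Q\to T\otimes\Q$.

Replacing $f$ by $-f$ if necessary, we get $\det(f_2f^{-1})=1$. For odd $p$, the lattice $T\otimes\Z_p$ has a vector whose square is a unit, by \eqref{eq:divisors}. The reflection in it is trivial on the discriminant group. So we can arrange $\det(f_pf^{-1})=1$ for all $p\in\Sigma$. By weak approximation, some $g\in\SO(T\otimes\Q)$ is close to $f_pf^{-1}$ for all $p\in\Sigma$. We identify $T_k$ with $gf(T_k)$. Then $T_k$ and $T$ coincide at the primes in $\Sigma$, and so do their gluing maps. They differ at a finite set $\Sigma_k$ of primes, at which both are unimodular. Enlarging $\Sigma$ at each step, we make the sets $\Sigma_2,\dots,\Sigma_m$ disjoint.

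Let $p\in\Sigma_k$. By the Cartan decomposition of $\SO(T\otimes\Q_p)\cong\PGL(2,\Q_p)$, we can write
\[
T\otimes\Z_p=\gen{v_p,w_p}\oplus\gen{h_p},\qquad
T_k\otimes\Z_p=\gen{p^{n_p}v_p,\,p^{-n_p}w_p}\oplus\gen{h_p},
\]
where $v_p,w_p$ is a hyperbolic pair. Choose $h\in T$ close to $h_p$ for all $p\in\bigcup_k\Sigma_k$. An isometry close to the identity preserves both lattices, and one such isometry carries the line of $h_p$ to that of $h$. So we may assume $h_p=h$ for all these $p$.

Let $W$ be the orthogonal complement of $h$ in $T$. Let $Y$ be a $G$-$K3$ surface with $G$-lattice $\Lambda_1$, K\"ahler class $h$ and period in $W\otimes\C$ (see the proof of Lemma \ref{lem:deform}). Its transcendental lattice is $W$. For $p\in\Sigma_k$, the plane $W\otimes\Q_p$ is hyperbolic, so $K\otimes\Q_p=\Q_p\times\Q_p$, the two factors acting on $v_p$ and $w_p$. Let $s$ be the id\`ele with components $(p^{n_p},1)$ for $p\in\Sigma_k$ and $1$ elsewhere. Take $u$ and $\tau$ as in Theorem \ref{thm:cm}. The isometry $u$ commutes with $G$, so
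\[
H^2(Y^\tau,\Z)\cong(\Lambda_1\otimes\Q)\cap u(\Lambda_1\otimes\widehat\Z)
\]
as $G$-lattices. The right hand side agrees with $\Lambda_k$ at every prime, so it is $\Lambda_k$.
\end{proof}

\subsection{Proof of Main Theorem}

The number $m(G)$ is the sum of the indices $[\Aut(G):\Aut_\Lambda(G)]$ over the conjugacy classes in Theorem \ref{thm:hashimoto}. By Theorem \ref{thm:indices}, it is $1+1$ for $Q_8,T_{24},\Sy_5,L_2(7)$, and $2+1$ for $\Al_6$. It is $2$ for $Q_{16},2^4C_6,H_{192}$, it is $3$ for $2^4C_5,2^4D_{10},M_{20}$, and it is $1$ otherwise. This proves (1).

We turn to (2). Let $Q\cong Q_8$ be a subgroup of $G$. By Proposition \ref{prop:schur}, it has two or four fixed points according as
\[
|A(\Lambda_Q)|=[\Lambda:\Lambda^Q\oplus\Lambda_Q]
\]
is $512$ or $1024$. This number is determined by the $G$-lattice $\Lambda_G$, and also by the $G$-lattice $\Lambda\oplus U$. It is determined by the module $\Lambda$ as well, because $\Lambda_Q$ is the kernel of $\sum_{g\in Q}g$. So each of (b), (c), (d) implies (a). Deformation and conjugation preserve numbers of fixed points, so (e) implies (a).

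By Theorems \ref{thm:hashimoto}(1) and \ref{thm:indices}(1), there is only one coinvariant $G$-lattice if $G\neq Q_8,Q_{16},T_{24}$. For each of these three groups there are two. They are distinguished by the fixed points of the quaternion subgroups, by Propositions \ref{prop:fermat}, \ref{prop:schur} and \ref{prop:easy}. So (a) implies (b), and (b) is automatic for all other groups.

Finally assume (b). If $G\notin\mathcal E$, the $G$-lattices $H^2(X_i,\Z)$ are isomorphic. Then (c) and (d) are clear. Also (e) holds with $\tau=1$ by Lemma \ref{lem:deform}, since the invariant K\"ahler class in its proof can be chosen rational. If $G\in\mathcal E$, then (c) and (d) follow from Proposition \ref{prop:stable}, and (e) follows from Proposition \ref{prop:galois} and Lemma \ref{lem:deform}. \qed

\medskip
Corollary \ref{cor:intro} follows from (1) and Lemma \ref{lem:deform}, the total being $68+7\cdot2+4\cdot3=94$.

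\section{Applications}\label{s:appl}

\begin{thm}\
\begin{enumerate}
\item Let $X$ be a $G$-$K3$ surface. Every automorphism of $G$ is induced by a diffeomorphism of $X$ normalizing $G$ if and only if $G\neq Q_{16}$ and the action is none of the six in Propositions \ref{prop:index2} and \ref{prop:index3}.
\item There is a projective $G$-$K3$ surface which is not equivariantly homotopy equivalent to one of its conjugates if and only if $G\in\mathcal E$. For $G=\Sy_5,L_2(7),\Al_6$, the surface and its conjugate can be chosen so that they remain inequivalent after any twist by $\Aut(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
A homotopy equivalence of $K3$ surfaces preserves the orientation, because the signature is not zero. So an equivariant one induces an isomorphism of $G$-lattices. Conversely, $G$-deformable surfaces are equivariantly diffeomorphic. By Lemma \ref{lem:deform}, the automorphisms of $G$ induced by diffeomorphisms therefore form $\Aut_\Lambda(G)$, and (1) follows from Theorem \ref{thm:indices}.

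Conjugate surfaces have isomorphic coinvariant $G$-lattices, so they are $G$-deformable if $G\notin\mathcal E$. The rest of (2) follows from Proposition \ref{prop:galois} and Theorem \ref{thm:hashimoto}(2).
\end{proof}

\section{Tables}\label{s:tables}

\subsection{Actions which are not $\Lambda$-full}

The other $77$ of the $84$ conjugacy classes in $\LL$ are $\Lambda$-full.
\[
\begin{array}{c|c|c|c|c}
n&G_n&|\Aut(G)|&|\Aut_S(G)|&|\Aut_\Lambda(G)|\\\hline
29&Q_{16}&32&16&16\\
64&2^4C_5&960&960&320\\
66&2^4C_6&384&384&192\\
73&2^4D_{10}&960&960&320\\
76&H_{192}&384&384&192\\
79&\Al_6\ \text{with}\ \Lambda^G=T'&1440&1440&720\\
81&M_{20}&23040&23040&7680
\end{array}
\]

\subsection{Where each type is treated}\label{t:index}

The first row lists the abelian groups.
\[
\begin{array}{l|l}
\text{statement}&n\\\hline
\text{Theorem \ref{thm:known}(1)}&1,2,3,4,5,7,8,9,11,14,15,19,21,25\\
\text{Proposition \ref{prop:fermat}}&26,28,29,41,43,44,45,58,59,60,67,71,80\\
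\text{Proposition \ref{prop:schur}}&13,24,37,40,69,77\\
\text{Proposition \ref{prop:octad}}&39,49,56,65\\
\text{Proposition \ref{prop:sylow}}&10,22,23,27,42,50,57,75\\
\text{Proposition \ref{prop:a44}}&18,20,36,47,51,52,53,61,68,72,78\\
\text{Proposition \ref{prop:real}}&30,33,46,54,63,74\\
\text{Proposition \ref{prop:n72}}&62\\
\text{Proposition \ref{prop:easy}}&6,12,16,17,31,32,34,35,38,48,55,70\\
\text{Propositions \ref{prop:n72}, \ref{prop:index2}}&79\\
\text{Propositions \ref{prop:octad}, \ref{prop:index2}}&66,76\\
\text{Propositions \ref{prop:octad}, \ref{prop:index3}}&64,73,81
\end{array}
\]

\end{document}
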